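\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\kk}{\mathbf k}
\newcommand{\KW}{{}^K W}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ind}{\mathrm{ind}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Primitivity of Hecke algebras of Coxeter groups}
\author{Claude}
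\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the Iwahori--Hecke algebra of a Coxeter group $W$ of finite rank, over an arbitrary field and with arbitrary parameters. In finite and affine type, $H$ is a finite module over its center and its simple modules are finite-dimensional. In indefinite type the center is trivial, and it was not known in general whether $H$ is prime or has a faithful simple module.

We prove that in indefinite type $H$ always has a faithful absolutely simple module, and in fact continuum many. Parameters equal to zero or to roots of unity are allowed. The proof combines a semigroup of straight elements, which plays the role of the dominant coweights, with the dynamics of rank one isometries of the Davis complex.

As a consequence, we decide for every Coxeter group of finite rank whether $H$ is prime and whether it is primitive, and we reduce the computation of its Jacobson radical to finite type. We also show that complete Kac--Moody groups of indefinite type have non-admissible irreducible smooth representations over every coefficient field.
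\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke algebras and the primitivity problem}
Let $(W,S)$ be a Coxeter system with $S$ finite and non-empty. Fix a field $\kk$ and elements $q_s\in\kk$ for $s\in S$, with $q_s=q_t$ whenever $s$ and $t$ are conjugate. The Iwahori--Hecke algebra $H$ is the $\kk$-algebra with generators $T_s$, subject to the braid relations of $W$ and to
\[
(T_s+1)(T_s-q_s)=0\qquad(s\in S).
\]
If all $q_s$ equal $1$, this is the group algebra $\kk[W]$. If $W$ is the Weyl group of a Kac--Moody group over $\mathbb F_q$ and all $q_s$ equal $q$, then $H$ acts on the Borel-fixed vectors of every representation of that group over $\kk$. In modular representation theory, the image of $q$ in $\kk$ is a root of unity or zero.

Three classical notions describe the position of the zero ideal in a ring. The ring is \emph{prime} if a product of non-zero ideals is never zero. It is \emph{semiprimitive} if its Jacobson radical vanishes, that is, if its simple modules separate its elements. It is \emph{primitive} if a single simple module does so, and this implies the other two properties. For group algebras these notions have a long history \cite{Pa}, in which a turning point was Formanek's discovery that group algebras of free products are primitive \cite{Fo}. We consider the corresponding problem for Hecke algebras:
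\begin{quote}
\emph{For which $W$, $\kk$ and $(q_s)$ is $H$ prime, semiprimitive, or primitive?}
\end{quote}

Call an irreducible Coxeter system \emph{indefinite} if it is neither finite nor affine. These systems carry the main difficulty, and for them the answer is uniform.

\begin{alphatheorem}[Main Theorem]\label{thm:A}
Suppose that every irreducible component of $(W,S)$ is indefinite. For every field $\kk$ and all parameters $q_s\in\kk$, the algebra $H$ has a faithful simple module $V$ with $\End_H(V)=\kk$. There are at least $2^{\aleph_0}$ isomorphism classes of such modules.
\end{alphatheorem}

By Jacobson's density theorem, $H$ is therefore a dense algebra of linear operators on an infinite-dimensional vector space. We also prove a version over coefficient rings (Theorem~\ref{thm:rings}). It shows, for instance, that the generic Hecke algebra over $\mathbb Z[\mathbf q^{\pm1}]$ is a primitive ring, although its center is not a field.

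\subsection{Reach and limits of earlier methods}
We review what was known for the three types of irreducible Coxeter groups.

\begin{enumerate}
\item \textbf{Finite type.} Here $H$ is finite-dimensional, and it is never prime. It is semiprimitive exactly when it is semisimple. This depends on the parameters; see Gyoja and Uno \cite{GU}.

\item \textbf{Affine type.} By Bernstein and Lusztig \cite{Lu89}, and by Vign\'eras \cite{Vi06} for non-invertible parameters, $H$ is a finite module over a finitely generated central subalgebra. Its simple modules are finite-dimensional, so it is never primitive.

\item \textbf{Indefinite type.} Marquis and Raum \cite{MR} proved that the center of $H$ is trivial. If all $q_s$ equal $1$, primitivity follows from the existence of rank one elements \cite{CF} together with results on acylindrically hyperbolic groups \cite{AN,So,AD}. For right-angled $W$ and positive real parameters, the operator algebras completing $H$ are well understood \cite{Ga,RS,Kl}. To our knowledge, even the primeness of $H$ was not known for general $W$ and general parameters.
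\end{enumerate}

The arguments for group algebras play ping-pong with the supports of elements, and use that a product of two basis elements is a basis element. In $H$, such a product spreads over many basis elements once cancellation occurs, and $T_s$ need not be invertible. The analytic arguments need a positive trace, which is unavailable at roots of unity and in positive characteristic.

\subsection{Outline of the proof and its ingredients}
We arrange that no cancellation occurs, so that only terms of maximal length matter. These terms do not depend on the parameters.

\begin{itemize}
\item \textbf{A dominant semigroup (Section~\ref{sec:module}).} Let $W_K$ be a finite standard parabolic subgroup whose longest element is as long as possible, and let $P$ be the module induced from its trivial representation. The optimal bound on the structure constants of $H$, conjectured by Lusztig \cite[13.4]{Lu03} and proved by Hu and Xue \cite{HX}, yields a semigroup $M\subseteq W$ of straight elements that acts on the leading terms of $P$ without cancellation. The underlying length formula is familiar from the study of the lowest two-sided cell \cite{Xi,Xie}. Right multiplication along straight elements is also used by He and Schremmer \cite[\S4]{HS}, who construct traces with it.

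\item \textbf{Separation (Section~\ref{sec:separation}).} In affine type, $M$ is commutative. In indefinite type we show that any finite subset of $M$ has a left translate whose elements have pairwise disjoint sets of left multiples. Here we use the rank one isometries found by Caprace and Fujiwara \cite{CF}.

\item \textbf{Imposing relations (Section~\ref{sec:relations}).} We add relations to $P$ one at a time, each time reserving a set of leading terms that no relation touches. As in Formanek's argument \cite{Fo}, the relations force every non-zero ideal to act non-trivially on each simple quotient.

\item \textbf{Removing endomorphisms (Section~\ref{sec:endo}).} Further relations force each candidate endomorphism to have an eigenvector. This gives absolute simplicity, and with it the passage to uncountable fields.
\end{itemize}

The Main Theorem is proved in Section~\ref{sec:main} by carrying out countably many such steps. The scheme is a linear analogue of the generic construction of highly transitive actions \cite{HO}.

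\subsection{Arbitrary Coxeter groups}
Write $W=W_\fin\times W_\aff\times W_\ind$ by collecting the irreducible components of each type. Correspondingly, $H=H_\fin\otimes H_\aff\otimes H_\ind$. We write $\Rad$ for the Jacobson radical.

\begin{alphatheorem}\label{thm:B}
Let $(W,S)$, $\kk$ and the parameters be arbitrary.
\begin{enumerate}
\item We have $\Rad(H)=\Rad(H_\fin)\,H$.
\item The algebra $H$ is prime if and only if $W_\fin=1$.
\item The algebra $H$ is primitive if and only if $W_\fin=1$, $W_\ind\ne1$, and either $W_\aff=1$ or $\kk$ is countable.
\end{enumerate}
\end{alphatheorem}

Throughout, countable includes finite.

\subsection{Applications to Kac--Moody groups}
Over an algebraically closed field of characteristic different from $p$, every irreducible smooth representation of a reductive $p$-adic group is admissible \cite{Vi96}. In characteristic $p$ there are delicate counterexamples \cite{Le}. Our relations can be imposed directly on a building, and this gives the following result in indefinite type.

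\begin{alphatheorem}[Cf.\ Theorem~\ref{thm:building}]\label{thm:C}
Let $G$ be a complete Kac--Moody group over a finite field, with irreducible indefinite Weyl group and Borel subgroup $B$. Over every field $\kk$, the group $G$ has an irreducible smooth representation $V$ with $\dim_\kk V^B=\infty$.
\end{alphatheorem}

\section{The Hecke algebra and its spherical module}\label{sec:module}

\subsection{Coxeter groups}
Let $\ell$ be the length function of $(W,S)$. A product $xy$ is \emph{length additive} if $\ell(xy)=\ell(x)+\ell(y)$.

Among the subsets $K\subseteq S$ with $W_K$ finite, fix one for which the longest element $w_K$ of $W_K$ has maximal length. Put $N=\ell(w_K)\ge1$. If $(W,S)$ is reducible, then $K$ meets each component in a subset with the same maximality property.

Let $W^K$ and $\KW$ be the sets of minimal length representatives of $W/W_K$ and $W_K\backslash W$. Set
\[
\Omega=W^Kw_K=\{w\in W\mid ws<w\text{ for all }s\in K\}.
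\]
If $\omega\in\Omega$ and $x\omega$ is length additive, then $x\omega\in\Omega$.

\subsection{Hecke algebras and leading terms}
Until the end of Section~\ref{sec:relations} we allow a coefficient ring $R\ne0$, not necessarily commutative, with central parameters $q_s\in R$. Then $H$ is the free $R$-module with basis $\{T_w\mid w\in W\}$. The ring $R$ commutes with the $T_w$, and
\[
T_sT_w=\begin{cases}T_{sw},& sw>w,\\ (q_s-1)T_w+q_sT_{sw},& sw<w.\end{cases}
\]
An element of $R$ is \emph{regular} if it is neither a left nor a right zero divisor. We assume:
\begin{equation}\label{eq:R}
\text{every non-zero two-sided ideal of $R$ contains a regular element.}
\end{equation}
This holds for domains. By Goldie's theorem, it also holds for prime Noetherian rings \cite[\S2.3]{McR}.

For $h=\sum_wh_wT_w\neq0$, define
\[
\deg h=\max\{\ell(w)\mid h_w\ne0\},\qquad \Top(h)=\{w\mid h_w\ne0,\ \ell(w)=\deg h\}.
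\]
Put $\deg0=-\infty$ and $\Top(0)=\emptyset$. The product $T_xT_y$ equals $T_{xy}$ if $xy$ is length additive, and has degree less than $\ell(x)+\ell(y)$ otherwise. Hence $\deg hh'\le\deg h+\deg h'$, and
\begin{equation}\label{eq:top}
(hh')_w=\sum_{\substack{x\in\Top(h),\ y\in\Top(h')\\ xy=w}}h_xh'_y\qquad\text{if }\ell(w)=\deg h+\deg h'.
\end{equation}

\subsection{The dominant semigroup}
We use the equal parameter case of the theorem of Hu and Xue.

\begin{theorem}[\cite{HX}]\label{thm:HX}
Consider the Hecke algebra of $(W,S)$ over $\mathbb Z[v^{\pm1}]$, with standard basis $\tilde T_w$ normalized by $\tilde T_s^2=1+(v-v^{-1})\tilde T_s$. For all $x,y\in W$, every coefficient of $\tilde T_x\tilde T_y$ in this basis has degree at most $N$ in $v$.
\end{theorem}

\begin{proposition}\label{prop:cut}
For all $\omega\in\Omega$ and $y\in\KW$, the product $\omega y$ is length additive.
\end{proposition}

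\begin{proof}
Put $\xi=v-v^{-1}$, and let $C$ be the $\mathbb N[\xi]$-span of the $\tilde T_w$. The product $\tilde T_w\tilde T_s$ equals $\tilde T_{ws}$ if $ws>w$, and $\tilde T_{ws}+\xi\tilde T_w$ otherwise. So $C\smallsetminus\{0\}$ is closed under multiplication.

Each letter of $w_K$ is a right descent of $\omega$, whence $\tilde T_\omega\tilde T_{w_K}\in\xi^N\tilde T_\omega+C$. It follows that
\[
\tilde T_\omega\tilde T_{w_Ky}=\tilde T_\omega\tilde T_{w_K}\tilde T_y\in\xi^N\,\tilde T_\omega\tilde T_y+C.
\]
Suppose that $\omega y$ is not length additive. Multiply $\tilde T_\omega$ by the letters of a reduced expression of $y$, one at a time. The first letter that decreases the length produces a factor $\xi$, so some coefficient of $\tilde T_\omega\tilde T_y$ has positive degree. Then some coefficient of $\tilde T_\omega\tilde T_{w_Ky}$ has degree greater than $N$, contradicting Theorem~\ref{thm:HX}.
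\end{proof}

\begin{definition}
Set $M=\Omega\cap\KW$. The \emph{shadow} of $y\in M$ is the set $\Omega y$.
\end{definition}

\begin{lemma}\label{lem:M}
Let $y\in M$.
\begin{enumerate}
\item We have $\Omega y\subseteq\Omega$ and $y\,\KW\subseteq\KW$. In particular, $M$ is a semigroup on which $\ell$ is additive.
\item If $w\in\Omega y$ and $xw$ is length additive, then $xw\in\Omega y$. In particular, $\Omega y'\subseteq\Omega y$ for all $y'\in M\cap\Omega y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\omega\in\Omega$, the product $\omega y$ is length additive by Proposition~\ref{prop:cut}. It lies in $\Omega$ because $y$ does. Now let $x\in\KW$. Since $y$ and $w_Ky$ lie in $\Omega$, the same proposition gives
\[
\ell(w_Kyx)=N+\ell(y)+\ell(x)=N+\ell(yx).
\]
Thus $yx\in\KW$.

(2) Write $w=\omega y$ with $\omega\in\Omega$. This product is length additive, hence so is $x\omega$. Therefore $x\omega\in\Omega$.
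\end{proof}

Thus every $y\in M$ is \emph{straight}, meaning that $\ell(y^n)=n\ell(y)$ for all $n\ge1$.

\subsection{The spherical module}
Put $c=\sum_{u\in W_K}T_u$, so that $T_sc=cT_s=q_sc$ for $s\in K$. The left ideal
\[
P=Hc=\bigoplus_{x\in W^K}R\,T_xc
\]
is a cyclic $H$-module. As $T_xc=\sum_{u\in W_K}T_{xu}$ for $x\in W^K$, we have $\Top(p)\subseteq\Omega$ for all $p\in P$. Symmetrically, $\Top(h)\subseteq w_K\,\KW$ for all $h\in cH$.

For $y\in M$ put
\[
c_y=T_{yw_K}\,c\in P.
\]
Then $\Top(c_y)=\{y\}$, with coefficient $1$. If $b\in M$ and $\Top(h)\subseteq M$, then \eqref{eq:top} and Proposition~\ref{prop:cut} give
\begin{equation}\label{eq:translate}
\Top(c_bh)=b\Top(h),\qquad (c_bh)_{by}=h_y\quad\text{for }y\in\Top(h).
\end{equation}

\begin{lemma}\label{lem:move}
Let $b,y\in M$ and $p\in P$.
\begin{enumerate}
\item We have $\Top(c_bp)\subseteq M$.
\item Let $w\in\Top(p)\cap\Omega y$. There exist $a\in H$ and $w'\in\Top(ap)\cap\Omega y$ such that $\Top(ap)\subseteq M$ and $(ap)_{w'}=p_w$.
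\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $c_bp=T_{bw_K}(cp)$. Each element of $\Top(cp)$ has the form $w_Kx$ with $x\in\KW$. By Proposition~\ref{prop:cut}, the product $(bw_K)(w_Kx)=bx$ is length additive. So $\Top(c_bp)$ consists of the elements $bx$. They lie in $\KW$ by Lemma~\ref{lem:M}(1), and in $\Omega$ because $c_bp\in P$.

(2) Write $w=w_1w_2$ with $w_1\in W_K$ and $w_2\in\KW$, and put $x=bw_1^{-1}$. Since $b\in\Omega$, we have $\ell(x)=\ell(b)-\ell(w_1)$. So the product $xw=bw_2$ is length additive, and it lies in $\KW$. Hence $bxw$ is length additive as well. Put $a=c_bT_x$ and $w'=bxw$. Applying \eqref{eq:top} twice gives $w'\in\Top(ap)$ and $(ap)_{w'}=p_w$. Finally, $w'\in\Omega y$ by Lemma~\ref{lem:M}(2), and $\Top(ap)\subseteq M$ by (1).
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $I$ be a non-zero two-sided ideal of $H$, and let $y\in M$. There exist $f\in Ic$ and $w\in\Top(f)\cap\Omega y$ such that $f_w$ is regular.
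\end{lemma}

\begin{proof}
Pick $0\ne h\in I$ and $x\in\Top(h)$. By \eqref{eq:R}, some sum $\sum_ir_ih_xr_i'$ with $r_i,r_i'\in R$ is regular. Replacing $h$ by $\sum_ir_ihr_i'$, we may assume that $h_x$ is regular. Let $xu$, with $u\in W_K$, be the longest element of $xW_K$. Then $xu\in\Omega$, and $w=xuy$ is length additive. By \eqref{eq:top}, the element $f=hT_uc_y$ satisfies $w\in\Top(f)$ and $f_w=h_x$.
\end{proof}

\section{Separation of shadows}\label{sec:separation}

In Sections~\ref{sec:separation}--\ref{sec:main} we assume that all irreducible components of $(W,S)$ are indefinite. The main result of this section is the only place where that assumption enters.

\begin{proposition}\label{prop:separation}
For every finite set $F\subseteq W\smallsetminus\{1\}$, there exists $b\in M$ such that $\Omega b\cap\Omega bg=\emptyset$ for all $g\in F$.
\end{proposition}

A subset of $M$ is called \emph{separated} if the shadows of its elements are pairwise disjoint.

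\begin{corollary}\label{cor:separation}
For every finite set $Y\subseteq M$, there exists $b\in M$ such that $bY$ is separated. Moreover, $M$ contains two elements $a_0,a_1$ with disjoint shadows.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:separation} to the set of all $y'y^{-1}$ with $y\ne y'$ in $Y$. The proposition also shows that $M\ne\emptyset$. For the second claim, take $Y=\{y,y^2\}$ with $y\in M$.
\end{proof}

The sets $\Omega$ and $M$ are the products of the corresponding sets for the irreducible components. Given $F$, we may choose each component of $b$ so as to handle the non-trivial components of the elements of $F$. It is therefore enough to prove Proposition~\ref{prop:separation} for irreducible $(W,S)$, which we assume for the rest of this section.

\subsection{Rank one isometries}
Let $\Sigma$ be the Davis complex of $(W,S)$. It is a proper CAT(0) space on which $W$ acts properly and cocompactly \cite[Chapter 12]{Da}. Let $\overline\Sigma=\Sigma\cup\partial\Sigma$ be its visual compactification, and fix a point $o$ in the interior of the fundamental chamber. We need the following facts.

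\begin{enumerate}
\item[(a)] The fixed set of a reflection $r\in W$ divides $\Sigma$ into two closed convex half-spaces. The points $o$ and $wo$ lie in the same one if and only if $\ell(rw)>\ell(w)$. See \cite{Da}.
\item[(b)] There is an element $\gamma\in W$ of \emph{rank one}: it is a hyperbolic isometry, and none of its axes bounds a flat half-plane \cite[\S4]{CF}.
\item[(c)] Let $\gamma^\pm\in\partial\Sigma$ be the limits of $\gamma^{\pm n}o$ as $n\to\infty$. For any neighborhoods $O^\pm$ of $\gamma^\pm$ in $\overline\Sigma$, we have $\gamma^n(\overline\Sigma\smallsetminus O^-)\subseteq O^+$ for all large $n$ \cite[Lemma III.3.3]{Ba}.
\item[(d)] The group $W$ has no non-trivial amenable normal subgroup \cite{Co}.
\end{enumerate}

For $m\ge1$, the centralizer of $\gamma^m$ acts properly on the union of the axes of $\gamma^m$. This union is a product $Y\times\mathbb R$ with $Y$ convex \cite[II.6.8]{BH}, and $Y$ is bounded by (b). Hence the centralizer is virtually cyclic.

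\begin{lemma}\label{lem:generic}
Let $F\subseteq W\smallsetminus\{1\}$ be finite. Each of the orbits $W\gamma^+$ and $W\gamma^-$ contains a point that is not fixed by any element of $F$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\gamma^+$. Suppose that $g\in W$ fixes $\gamma^+$. Then the distances $d(g\gamma^no,\gamma^no)$ for $n\ge0$ are bounded. By properness, the sequence $\gamma^{-n}g\gamma^n$ takes finitely many values. So $g$ commutes with a positive power of $\gamma$.

Let $\Lambda$ be the closure of $W\gamma^+$, and let $W_0$ be its pointwise stabilizer. This is a normal subgroup of $W$. By the previous paragraph, each finitely generated subgroup of $W_0$ centralizes a positive power of $\gamma$, and is thus virtually cyclic. So $W_0$ is amenable, and $W_0=1$ by (d).

If the lemma fails, then $\Lambda$ is covered by the finitely many closed fixed point sets of the elements of $F$. So some $g\ne1$ fixes a non-empty open subset $U$ of $\Lambda$ pointwise. After conjugating $g$, we may assume that $\gamma^+\in U$. Then $g$ commutes with some $\gamma^m$, $m\ge1$, and hence fixes $\gamma^-$. If $\zeta\in\Lambda\smallsetminus\{\gamma^-\}$, then $\gamma^{mn}\zeta\in U$ for large $n$ by (c), so $g$ fixes $\zeta$. Thus $g\in W_0$, a contradiction.
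\end{proof}

\begin{lemma}\label{lem:cone}
Let $\zeta\in\partial\Sigma$ have trivial stabilizer in $W_K$. There exist $u_\zeta\in W_K$ and a neighborhood $O_\zeta$ of $\zeta$ in $\overline\Sigma$ such that $w\in u_\zeta\,\KW$ whenever $wo\in O_\zeta$.
\end{lemma}

\begin{proof}
Let $r\in W_K$ be a reflection. Suppose that $\zeta$ lies in the closures of both half-spaces of $r$. By convexity, the ray from a fixed point of $r$ to $\zeta$ lies in both half-spaces. Then $r$ fixes this ray and hence $\zeta$, which is excluded.

So there is a neighborhood $O_\zeta$ that meets only one half-space of each reflection of $W_K$. By (a), the set of reflections $r\in W_K$ with $\ell(rw)<\ell(w)$ is the same for all $w$ with $wo\in O_\zeta$. This set determines the element $u\in W_K$ with $w\in u\,\KW$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:separation}}
By Lemma~\ref{lem:generic}, we find $\zeta=w_1\gamma^+$ such that no point of $W_K\zeta$ is fixed by an element of $F\cup(W_K\smallsetminus\{1\})$. We also find $\eta=w_2\gamma^-$ with trivial stabilizer in $W_K$. Multiplying $w_1$ and $w_2$ on the left by elements of $W_K$, we arrange that $u_\zeta=w_K$ and $u_\eta=1$.

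Put $x_n=w_1\gamma^nw_2^{-1}$. Then $x_no\to\zeta$ and $x_n^{-1}o\to\eta$. For large $n$ we thus have $x_n\in w_K\,\KW$ and $x_n^{-1}\in\KW$. This says that $b=x_n^{-1}$ lies in $M$.

Choose a neighborhood $O$ of $\zeta$ with $O\cap g^{-1}O=\emptyset$ for all $g\in F$. Since $\Omega^{-1}=w_K\,\KW$ and $w_K\ne1$, the set $\Omega^{-1}o$ does not meet $O_\eta$. By (c), we get $b^{-1}\Omega^{-1}o\subseteq O$ for large $n$. An equality $\omega b=\omega'bg$, with $\omega,\omega'\in\Omega$ and $g\in F$, would now give
\[
b^{-1}\omega^{-1}o=g^{-1}b^{-1}\omega'^{-1}o\in O\cap g^{-1}O.
\]
This is impossible, and the proposition is proved. \qed

\section{Imposing relations on the spherical module}\label{sec:relations}

In this section we set up the mechanism for constructing simple quotients of $P$. Its first outcome is the following.

\begin{theorem}\label{thm:rings}
Suppose that all components of $(W,S)$ are indefinite and that $R$ satisfies \eqref{eq:R}. Then $H$ is prime and semiprimitive. If $R$ is countable, then $H$ is primitive.
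\end{theorem}

\subsection{Separated elements}
Call $h\in P$ \emph{separated} if $\Top(h)$ is a non-empty separated subset of $M$.

\begin{lemma}\label{lem:product}
Let $h\in P$ be separated, and let $y\in\Top(h)$ with $h_y$ regular. For every non-zero $p\in P$, we have $\deg ph=\deg p+\deg h$ and
\[
\Top(p)\,y\subseteq\Top(ph)\subseteq\Top(p)\Top(h)\subseteq\Omega\Top(h).
\]
\end{lemma}

\begin{proof}
Let $\omega\in\Top(p)\subseteq\Omega$. The product $\omega y$ is length additive. Suppose that $\omega y=\omega'y'$ with $\omega'\in\Top(p)$ and $y'\in\Top(h)$. Then $y'=y$, since $h$ is separated, and so $\omega'=\omega$. By \eqref{eq:top}, we get $(ph)_{\omega y}=p_\omega h_y\ne0$. The remaining claims follow from \eqref{eq:top}.
\end{proof}

\subsection{Avoidance}
\begin{definition}
A submodule $L\subseteq P$ \emph{avoids} $y\in M$ if $\Top(l)\cap\Omega y=\emptyset$ for all $l\in L$.

A \emph{step} is a triple $(y,h,y')$, with $y,y'\in M$ and $h\in P$ separated, such that
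\begin{enumerate}
\item $\Top(h)\cap\Omega y$ contains an element $y_1$ with $h_{y_1}$ regular;
\item $y'\in\Omega y$ and $\Omega y'\cap\Omega\Top(h)=\emptyset$.
\end{enumerate}
\end{definition}

If $L$ avoids $y$, then it avoids every element of $M\cap\Omega y$, by Lemma~\ref{lem:M}(2). Also $L\ne P$, because $\Top(cc_y)=\{w_Ky\}\subseteq\Omega y$. In particular, $c\notin L$.

\begin{lemma}\label{lem:add}
Suppose that $L$ avoids $y$ and that $(y,h,y')$ is a step. For $\varepsilon\in\{0,1\}$, the submodule $L+P(h-\varepsilon)$ avoids $y'$.
\end{lemma}

\begin{proof}
Let $l\in L$ and $t=p(h-\varepsilon)$ with $0\ne p\in P$. Since $\deg h\ge N\ge1$, Lemma~\ref{lem:product} shows that $\Top(t)=\Top(ph)$. This set meets $\Omega y_1\subseteq\Omega y$, and it is contained in $\Omega\Top(h)$.

On the other hand, $\Top(l)$ does not meet $\Omega y$. So the leading terms of $l$ and $t$ cannot all cancel, and
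\[
\Top(l+t)\subseteq\Top(l)\cup\Top(t).
\]
Neither set on the right meets $\Omega y'$. The case $p=0$ is clear.
\end{proof}

\begin{lemma}\label{lem:step}
Let $y\in M$ and $f\in P$. Suppose that $\Top(f)\cap\Omega y$ contains an element $w$ with $f_w$ regular. Then there exists a step $(y,h,y')$ with $h\in Hf$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:move}(2), and then Corollary~\ref{cor:separation} together with \eqref{eq:translate}. This yields a separated element $h_0\in Hf$ and some $y_0\in\Top(h_0)\cap\Omega y$ whose coefficient in $h_0$ is regular.

Let $a_0,a_1\in M$ have disjoint shadows. Put $h=c_{a_0}h_0$ and $y'=a_1y_0$. Then $\Top(h)=a_0\Top(h_0)$ is separated, and (1) holds with $y_1=a_0y_0$. Also $y'\in M\cap\Omega y$.

The shadow $\Omega a_1y_0$ is disjoint from $\Omega a_0y_0$ by the choice of $a_0$ and $a_1$. For every other $z\in\Top(h_0)$, it is disjoint from $\Omega a_0z$, because these two sets are contained in $\Omega y_0$ and $\Omega z$ respectively. So (2) holds.
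\end{proof}

Since $ch-c\in P(h-1)$, the last two lemmas give:

\begin{corollary}\label{cor:generate}
Let $y$ and $f$ be as in Lemma~\ref{lem:step}, and suppose that $L$ avoids $y$. There is a submodule $L'\supseteq L$, avoiding some $y'\in M$, such that $c\in Hf+L'$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:rings}}\label{subsec:rings}
Let $I$ and $I'$ be non-zero ideals of $H$. By Lemmas~\ref{lem:ideal} and~\ref{lem:step}, there are a non-zero $p\in I\cap P$ and an element $h\in I'$ satisfying the hypotheses of Lemma~\ref{lem:product}. Then $ph\ne0$, so $H$ is prime.

Lemma~\ref{lem:ideal} and Corollary~\ref{cor:generate}, applied with $L=0$, give a proper submodule $L'$ with $c\in Ic+L'$. As $P$ is cyclic, $L'$ lies in a maximal submodule. The corresponding simple quotient of $P$ is not annihilated by $I$. So $I\neq\Rad(H)$, and $H$ is semiprimitive.

Now let $R$ be countable, and let $I_1,I_2,\dots$ be the non-zero principal two-sided ideals of $H$. Starting from any $y_0\in M$, Lemmas~\ref{lem:ideal} and~\ref{lem:step} provide steps
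\begin{equation}\label{eq:sequence}
(y_{n-1},h_n,y_n)\quad\text{with }h_n\in I_nc\qquad(n\ge1).
\end{equation}
By Lemma~\ref{lem:add}, the submodule $L_n=\sum_{i\le n}P(h_i-1)$ avoids $y_n$. So $\bigcup_nL_n$ does not contain $c$, and it lies in a maximal submodule $\mathfrak m$. The image $\bar c$ of $c$ in $P/\mathfrak m$ is non-zero, and it lies in $I_n\bar c$ for every $n$. Hence $P/\mathfrak m$ is faithful. \qed

\section{Removing endomorphisms}\label{sec:endo}

From now on $R=\kk$ is a field. An endomorphism of a quotient of $P$ is determined by the image of $c$. The following proposition lets us give any such candidate an eigenvector.

\begin{proposition}\label{prop:endo}
Suppose that $L$ avoids $y$, and let $f\in P$. There exist $\lambda\in\kk$, $p\in P$ and a submodule $L'\supseteq L$, avoiding some $y'\in M$, such that
\[
p(f-\lambda c_y)\in L'\qquad\text{and}\qquad\Top(pc_y)\cap\Omega y'\ne\emptyset.
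\]
\end{proposition}

The proof uses the next lemma twice.

\begin{lemma}\label{lem:dichotomy}
Suppose that $L$ avoids $y$. Let $g\in P$ be separated with $y\in\Top(g)$, and let $f\in P$. At least one of the following holds.
\begin{enumerate}
\item[(i)] There exist $p\in P$ and a submodule $L'\supseteq L$, avoiding some $y'\in M$, such that $pf\in L'$ and $\Top(pg)\cap\Omega y'\ne\emptyset$.
\item[(ii)] There exist $p\in P$ and $h\in pf+L$ such that $\Top(h)\cup\Top(pg)$ is a separated subset of $M$, and $\Top(h)\cap\Top(pg)\cap\Omega y\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L+Pf$ avoids $y$, then (i) holds with $L'=L+Pf$, $y'=y$ and $p=c$. Otherwise there are $p\in P$ and $h\in pf+L$ such that $\Top(h)$ meets $\Omega y$.

We improve the pair $(p,h)$ by multiplying both entries on the left by a common element of $H$. We do this three times. Each time, $\Top(h)$ continues to meet $\Omega y$. In particular $h\notin L$, so $p$ remains non-zero.
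\begin{itemize}
\item By Lemma~\ref{lem:move}(2), we may assume that $\Top(h)\subseteq M$.
\item Multiplying by $c_b$ for any $b\in M$, we may also assume that $\Top(p)\subseteq M$, by Lemma~\ref{lem:move}(1). Then $\Top(pg)\subseteq M$ by Lemma~\ref{lem:product}.
\item By Corollary~\ref{cor:separation} and \eqref{eq:translate}, we may assume that $\Top(h)\cup\Top(pg)$ is separated.
\end{itemize}

By Lemma~\ref{lem:product}, there exists $y'\in\Top(pg)\cap\Omega y$. If $y'\in\Top(h)$, then (ii) holds. If not, then $(y,h,y')$ is a step, and $L'=L+Ph$ avoids $y'$ by Lemma~\ref{lem:add}. We have $cpf\in ch+L\subseteq L'$ and $w_Ky'\in\Top(cpg)$. So (i) holds, with $cp$ in place of $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:endo}]
Apply Lemma~\ref{lem:dichotomy} with $g=c_y$. In case (i) we are done, with $\lambda=0$.

In case (ii), put $g_1=pc_y$ and pick $y_1\in\Top(h)\cap\Top(g_1)\cap\Omega y$. Note that $\deg h=\deg g_1$, and that $L$ avoids $y_1$. Choose $\lambda\in\kk$ such that the coefficient of $T_{y_1}$ in
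\[
f_1=h-\lambda g_1\in p(f-\lambda c_y)+L
\]
is zero. Then $\deg f_1\le\deg g_1$. Moreover, the terms of $f_1$ of degree $\deg g_1$ are indexed by elements of $M$ whose shadows are disjoint from $\Omega y_1$.

We apply Lemma~\ref{lem:dichotomy} again, now to $y_1$, $g_1$ and $f_1$. Suppose that (ii) occurs. Then there are $p_1\in P$, $l\in L$ and
\[
w\in\Top(p_1f_1+l)\cap\Top(p_1g_1)\cap\Omega y_1.
\]
By Lemma~\ref{lem:product}, $\ell(w)=\deg p_1+\deg g_1$. So $p_1f_1$ has degree at most $\ell(w)$. By \eqref{eq:top} and the above description of $f_1$, we also have $(p_1f_1)_w=0$. Hence $\deg l\le\ell(w)$ and $l_w\ne0$. This means that $w\in\Top(l)\cap\Omega y_1$, a contradiction.

So (i) occurs. We obtain $p_1\in P$ and $L'\supseteq L$, avoiding some $y'$, such that $p_1f_1\in L'$ and $\Top(p_1g_1)$ meets $\Omega y'$. The proposition follows, with $p_1p$ in place of $p$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

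\subsection{Countable fields}
Suppose that $\kk$ is countable. Enumerate the non-zero principal two-sided ideals $I_1,I_2,\dots$ of $H$, and the elements $v_1,v_2,\dots$ of $P$. Fix a sequence $\varepsilon=(\varepsilon_n)_{n\ge1}$ in $\{0,1\}$.

We construct an increasing chain of submodules of $P$, each of which avoids some element of $M$. We start with the zero submodule. Stage $n$ consists of three enlargements. In describing each of them, we write $L$ for the current submodule and $y$ for the element that it avoids.

\begin{enumerate}
\item By Lemma~\ref{lem:ideal} and Corollary~\ref{cor:generate}, enlarge $L$ so that $c\in I_nc+L$.

\item Put $t_n=T_{yw_K}$, so that $c_y=t_nc$. Apply Proposition~\ref{prop:endo} to $f=t_nv_n$, obtaining $\lambda_n\in\kk$ and $p_n\in P$. Then apply Corollary~\ref{cor:generate} to $p_nt_nc$. The enlarged submodule satisfies
\[
p_nt_n(v_n-\lambda_nc)\in L,\qquad c\in Hp_nt_nc+L.
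\]

\item Choose a step $(y,h,y')$, which exists by Lemma~\ref{lem:step} applied to $cc_y$. Add $P(h-\varepsilon_n)$ to $L$, using Lemma~\ref{lem:add}.
\end{enumerate}

We make all choices so that they depend only on the preceding part of the construction. The union of the chain does not contain $c$. Let $\mathfrak m_\varepsilon$ be a maximal submodule containing it. Put $V=P/\mathfrak m_\varepsilon$, and write $\bar p$ for the image of $p\in P$ in $V$.

By (1), the simple module $V$ is faithful. Let $\varphi\in\End_H(V)$, and choose $n$ with $\varphi(\bar c)=\bar v_n$. By (2), the vector $p_nt_n\bar c$ is non-zero, and
\[
(\varphi-\lambda_n)(p_nt_n\bar c)=p_nt_n(\bar v_n-\lambda_n\bar c)=0.
\]
Schur's lemma gives $\varphi=\lambda_n$. Thus $\End_H(V)=\kk$.

Suppose that two sequences first differ at $n$. Then the same element $h$ is chosen in (3) at stage $n$. One of the two maximal submodules contains $ch$ and the other contains $ch-c$, so they are distinct. On the other hand, a simple $H$-module is countable, so it admits only countably many homomorphisms from $P$. We therefore obtain $2^{\aleph_0}$ isomorphism classes.

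\subsection{Arbitrary fields}
Let $\kk_0\subseteq\kk$ be the countable subfield generated by the parameters, and let $H_0$ be the Hecke algebra over $\kk_0$. Let $V_0$ be a faithful simple $H_0$-module with $\End_{H_0}(V_0)=\kk_0$.

By the density theorem, $H_0$ is dense in $\End_{\kk_0}(V_0)$. Hence $H=\kk\otimes_{\kk_0}H_0$ acts densely on $V=\kk\otimes_{\kk_0}V_0$. So $V$ is simple and $\End_H(V)=\kk$. It is faithful, because linearly independent operators stay linearly independent under extension of scalars. Finally, as an $H_0$-module, $V$ is a direct sum of copies of $V_0$, so it determines $V_0$. This completes the proof of Theorem~\ref{thm:A}. \qed

\section{Hecke algebras of arbitrary Coxeter groups}\label{sec:general}

We now drop the assumption on the type of $W$, and prove Theorem~\ref{thm:B}.

\subsection{Affine components}
Suppose that $W=W_\aff\ne1$. For all parameters, $H$ is a finite module over a finitely generated central subalgebra $Z$. This follows by specialization from the corresponding theorem on generic affine Hecke algebras \cite{Vi06}. In particular, $H$ is Noetherian, its simple modules are finite-dimensional, and $\Rad(H)$ is nilpotent; see \cite[Chapters 9 and 13]{McR}.

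The following lemma is classical for invertible parameters. We include a proof that covers all cases.

\begin{lemma}\label{lem:affine}
If $W=W_\aff$, then $H$ is prime and semiprimitive, and it satisfies \eqref{eq:R}.
\end{lemma}

\begin{proof}
Identify $W$ with the set of alcoves. The number of walls through a vertex is maximal exactly when the vertex is special. So $W_K$ is the stabilizer of a special vertex, which we take as the origin.

Then $\KW$ is the set of alcoves in the dominant Weyl chamber. The set $\Omega$ consists, for each point $\mu$ in the orbit of the origin, of the alcove at $\mu$ that is farthest from the base alcove. This alcove is dominant if and only if $\mu$ is dominant and regular, and in that case it is the translate of the base alcove by $\mu$. Hence $M$ is the non-empty set of regular dominant translations in $W$.

By Lemmas~\ref{lem:ideal} and~\ref{lem:move}(2), each non-zero ideal of $H$ contains a non-zero element $h$ with $\Top(h)\subseteq M$. By \eqref{eq:top} and Lemma~\ref{lem:M}(1), the leading parts of such elements multiply as in the group algebra of the translation lattice. That algebra is a domain, so $H$ is prime. As $\Rad(H)$ is nilpotent, it vanishes. As $H$ is prime and Noetherian, it satisfies \eqref{eq:R}.
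\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Put $H'=H_\aff\otimes H_\ind$. If $W_\ind\ne1$, then $H'$ is the Hecke algebra of $W_\ind$ over the ring $R=H_\aff$. By Lemma~\ref{lem:affine} and Theorem~\ref{thm:rings}, the algebra $H'$ is prime and semiprimitive in all cases. The same holds after any extension of $\kk$.

(1) The ideal $\Rad(H_\fin)\otimes H'$ of $H$ is nilpotent. The quotient by it is a finite product of algebras $A\otimes_EH'_E$, where $E/\kk$ is a finite extension, $A$ is a finite-dimensional central simple $E$-algebra, and $H'_E=E\otimes H'$.

The radical of such an algebra has the form $A\otimes_EI$ for an ideal $I$ of $H'_E$. For $x\in I$, the element $1-x$ is invertible in $A\otimes_EH'_E$, and hence in $H'_E$. So $I\subseteq\Rad(H'_E)=0$, which proves (1).

(2) If $W_\fin=1$, then $H=H'$ is prime. Otherwise $H_\fin$ has finite dimension greater than one and has a one-dimensional module. So it is not simple, and therefore not prime. Then $H$ is not prime either.

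(3) By (2), we may assume that $W_\fin=1$. If $W_\ind=1$, then $H$ is infinite-dimensional and its simple modules are finite-dimensional, so it is not primitive.

Suppose that $W_\ind\ne1$. If $W_\aff=1$, then $H$ is primitive by Theorem~\ref{thm:A}. If $\kk$ is countable, then $H$ is primitive by Theorem~\ref{thm:rings} with $R=H_\aff$.

In the remaining case, $W_\aff\ne1$ and $\kk$ is uncountable. The algebra $Z\subseteq H_\aff$ is finitely generated and infinite-dimensional, so it contains an element $z$ that is transcendental over $\kk$. For a simple $H$-module $V$, the division algebra $\End_H(V)$ has countable dimension over $\kk$. It is therefore algebraic over $\kk$. Since $z$ is central in $H$, a non-zero polynomial in $z$ annihilates $V$. So $H$ is not primitive. \qed

\section{Smooth representations of Kac--Moody groups}\label{sec:building}

\subsection{Groups acting on buildings}
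Let $\Delta$ be the set of chambers of a locally finite building of type $(W,S)$, with Weyl distance $\delta$; see \cite{AB}. Let $G$ be a group acting on the building by type-preserving automorphisms, transitively on $\Delta$. Let $B$ be the stabilizer of a chamber $d_0$, and let $q_s+1$ be the size of a panel of type $s$.

For a field $\kk$, the permutation module $\kk[\Delta]$ carries a right action of the Hecke algebra that commutes with $G$:
\[
d\,T_w=\sum_{\delta(d,e)=w}e.
\]
So the Hecke algebra acts on $V^B=\Hom_G(\kk[\Delta],V)$ for every representation $V$ of $G$ over $\kk$.

\begin{theorem}\label{thm:building}
Suppose that all components of $(W,S)$ are indefinite. Let $\kk$ be any field, and let $H$ be the Hecke algebra over its prime field. There is an irreducible representation $V$ of $G$ over $\kk$ such that $H$ acts faithfully on $V^B$. Moreover, $\dim_\kk V^B=\infty$.
\end{theorem}

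A complete Kac--Moody group over a finite field acts in this way on its building, and $B$ is a compact open subgroup \cite{Ma}. The representation $V$ is generated by a $B$-fixed vector, so it is smooth. Thus Theorem~\ref{thm:C} follows.

\begin{proof}
For $0\ne t\in\kk[\Delta]$, let $\deg t$ be the maximum of $\ell(\delta(d_0,d))$ over the chambers $d$ in the support of $t$. Let $\Top(t)\subseteq W$ be the set of the elements $\delta(d_0,d)$ that attain this maximum.

Put $\mathcal P=\kk[\Delta]c$. This $G$-module is generated by $d_0c$, and it has a basis given by the sums over the residues of type $K$. Hence $\Top(t)\subseteq\Omega$ for all $t\in\mathcal P$.

Let $\delta(d_0,d)=x$. If $xy$ is not length additive, then $\deg dT_y<\ell(x)+\ell(y)$. If it is, then $dT_y$ is a non-empty sum of chambers $e$ with $\delta(d_0,e)=xy$. Moreover, each such $e$ determines $d$, given $x$ and $y$. So the proof of Lemma~\ref{lem:product} applies with $p\in\mathcal P$. Consequently, Lemma~\ref{lem:add} holds for $G$-submodules of $\mathcal P$, with the same definition of avoidance and the same proof.

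Take the steps \eqref{eq:sequence} for $H$. Each submodule $\sum_{i\le n}\mathcal P(h_i-1)$ avoids $y_n$. It is therefore proper, and it does not contain $d_0c$. Let $V$ be the quotient of $\mathcal P$ by a maximal $G$-submodule containing all of these submodules. Define $\phi\in V^B$ by $\phi(t)=\overline{tc}$. Write $h_n=h_n'c$ with $h_n'\in I_n$. Then
\[
(ch_n'\phi)(d_0)=\overline{d_0ch_n}=\overline{d_0c}\ne0.
\]
So no non-zero ideal of $H$ annihilates $V^B$.

By Theorem~\ref{thm:A}, $H$ is a dense algebra of operators on an infinite-dimensional space, so it satisfies no polynomial identity. Hence it does not embed in a matrix algebra over $\kk$, and $V^B$ is infinite-dimensional.
\end{proof}

\subsection{Further directions}
Our method leaves several questions open.

\begin{itemize}
\item \textbf{Endomorphism algebras.} Let $\kk$ be countable and $W$ indefinite. Which division algebras occur as endomorphism algebras of simple $H$-modules?

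\item \textbf{Quotient algebras.} Indefinite Coxeter groups have finite index subgroups that map onto non-abelian free groups \cite{MV}. Does every algebra of countable dimension embed in a quotient of $H$? This would require a two-sided version of Lemma~\ref{lem:add}.

\item \textbf{Explicit modules.} The modules in Theorem~\ref{thm:A} come from an inductive construction. It would be interesting to realize a faithful simple module geometrically, for instance on the boundary of the Davis complex.
\end{itemize}

\end{document}
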